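\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cut}{\textbf{cut}}
\newcommand{\dircut}{\textbf{dircut}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rank}{rank}

\title{The Limits of Graph Reduction for Generalized Hypergraph Cuts\\ with Applications to Decomposable Submodular Function Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hypergraph cut problems and higher-order energy minimization problems are commonly solved by replacing each hyperedge with a \emph{gadget}, a directed graph with auxiliary nodes whose minimum cuts model the hyperedge's splitting function. Cardinality-based submodular functions have exact gadgets and sparse approximate ones. It has been known since 2009 that some other submodular functions have no exact gadget. How well they can be \emph{approximated} has remained open: for a hyperedge on $k$ nodes, the best achievable factor was only known to lie between a constant and $k^2/4$.

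We determine this factor to within a logarithm. Every nonnegative submodular function is approximated within a factor $2(k-1)$ by a gadget with $O(k^2)$ edges, and an explicit function forces a factor $\Omega(k/\log k)$ on every gadget, no matter how many auxiliary nodes it has. Symmetry and monotonicity do not rescue graph reduction. We construct symmetric submodular functions and matroid rank functions that force a factor $\Omega((k/\log k)^{1/3})$, and for monotone functions this exponent is optimal. The proof uses a new procedure that rounds the minimum cuts of an expanding family of sets in an arbitrary directed graph. Polynomial lower bounds follow for gammoids, for deep submodular functions, and for hidden-variable models built from submodular functions of small arity. Finally, our gadget lowers the number of maximum flow computations needed to minimize a sum of submodular functions with supports of size $r$ from $\tilde O(r^2)$ to $\tilde O(r)$.
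\end{abstract}

\section{Introduction}
A hypergraph $\mathcal H=(V,\mathcal E)$ records relationships among groups of nodes, and a bipartition of $V$ can divide such a group in many ways. Generalized hypergraph cut functions~\cite{li2017,veldt2022} distinguish between these by giving each hyperedge $e$ a \emph{splitting function} $w_e\colon 2^e\to\R_{\ge0}$ and setting
\begin{equation}
\cut_{\mathcal H}(S)=\sum_{e\in\mathcal E}w_e(S\cap e).
\end{equation}
The central case is the \emph{submodular} one, where $w_e(A)+w_e(B)\ge w_e(A\cap B)+w_e(A\cup B)$ for all $A,B\subseteq e$. Minimizing such a sum is known as decomposable submodular function minimization (DSFM), and has applications in clustering and computer vision~\cite{kohli2009,stobbe2010}.

A standard way to attack these problems is to turn them into graph problems. Each hyperedge is replaced by a directed graph, called a gadget, that contains the nodes of $e$ along with new auxiliary nodes. The penalty that the gadget assigns to $S\subseteq e$ is the smallest cut value obtainable by placing $S$ on the source side, $e\setminus S$ on the sink side, and the auxiliary nodes freely. If this penalty always lies between $w_e(S)$ and $\alpha\, w_e(S)$, we say that the gadget has \emph{distortion} $\alpha$.

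Benson, Kleinberg, and Veldt~\cite{benson2020} showed that when $w_e(S)$ depends only on $|S|$, a $k$-node hyperedge has a gadget with distortion $1+\varepsilon$ and $O(\varepsilon^{-1}k\log k)$ edges. They also pointed out that outside this class an accurate gadget may fail to exist at any size. This leaves the basic questions about the method unanswered. Can every submodular splitting function be modeled with constant, or at least polylogarithmic, distortion? Is this possible for symmetric functions, which are the usual choice in hypergraph clustering? If not, what is the true price of reducing a submodular function to a graph?

We answer the first two questions in the negative, and the third up to a logarithmic factor.

\subsection{Graph Representations of Submodular Functions}
Exact gadgets are known for the all-or-nothing penalty~\cite{lawler1973}, for submodular functions of at most three variables~\cite{billionnet1985,kolmogorov2004}, and for cardinality-based submodular functions~\cite{kohli2009,veldt2022}. \v{Z}ivn\'y, Cohen, and Jeavons~\cite{zivny2009} settled a long-standing problem by exhibiting submodular functions of four variables with no exact gadget. Their examples are asymmetric, and the preprint version of~\cite{veldt2022} asked about graph reducibility in both the symmetric and the asymmetric case. A counterexample on a fixed number of nodes only rules out distortion close to one. As far as we know, no lower bound growing with $k$ has been shown for unrestricted gadgets.

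Approximation has been studied for restricted gadgets. Devanur et al.~\cite{devanur2013} proved that directed graphs \emph{without} auxiliary nodes achieve distortion $k^2/4$, and that this is optimal for such graphs. For symmetric functions they obtained distortion $k-1$. For monotone functions, they noted that the ellipsoid bound of Goemans et al.~\cite{goemans2009} gives distortion $O(\sqrt k\log k)$ using coverage functions, which are gadgets with one layer of auxiliary nodes. They also noted an $\Omega(k^{1/3}/\log^2k)$ lower bound for coverage functions. That bound is a counting argument: coverage functions have short approximate descriptions~\cite{badanidiyuru2012}, and the matroids of Balcan and Harvey~\cite{balcan2018} do not. No such descriptions are known for general gadgets, so the argument does not apply to them.

A separate line of work reduces the \emph{number} of hyperedges while keeping their splitting functions~\cite{kenneth2024}. It does not address whether those functions can be replaced by graphs.

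\subsection{The Present Work: The Distortion of Graph Reduction}
Our first result covers all submodular splitting functions. Logarithms are base two throughout.

\begin{theorem}\label{thm:general}
Let $k\ge2$.
\begin{enumerate}[label=(\alph*),itemsep=0mm]
\item Every nonnegative submodular function on $k$ nodes has a gadget with distortion $2(k-1)$ and $O(k^2)$ nodes and edges.
\item There is an explicit nonnegative submodular function $w$ on a $k$-node hyperedge $e$, with $w(\emptyset)=w(e)=0$, for which every gadget has distortion at least $(k-2)/(4\log k)$.
\end{enumerate}
\end{theorem}

Auxiliary nodes therefore improve the optimal distortion from quadratic to roughly linear. Quadratically many of them are enough for this, and using more can save at most a further logarithmic factor.

\paragraph{Symmetric and monotone functions}
The function in part (b) is neither symmetric nor monotone, and its analysis relies on the many sets where it vanishes. Our second result shows that polynomial distortion is unavoidable in these more structured classes as well. Here \emph{symmetric} means $w(S)=w(e\setminus S)$ for all $S$, with $w(\emptyset)=0$.

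\begin{theorem}\label{thm:sym}
For all sufficiently large $k$, there are a symmetric submodular splitting function and a matroid rank function, each on $k$ nodes, for which every gadget has distortion $\Omega\big((k/\log k)^{1/3}\big)$.
\end{theorem}

We also give explicit examples, based on bivariate polynomials, that force distortion $\Omega(k^{1/4})$. To confirm that the exponent $1/3$ cannot be raised for monotone functions, Appendix~\ref{app:mono} includes a short proof of an $O((k\log k)^{1/3})$ upper bound. We do not prove a matching upper bound for all symmetric functions. Table~\ref{tab:summary} summarizes the bounds.

\begin{table}[t]
\centering
\caption{Worst-case distortion for a $k$-node hyperedge. The lower bounds hold for gadgets of any size.}
\label{tab:summary}
\begin{tabular}{llll}
\toprule
Submodular functions & Previous upper bound & Upper bound here & Lower bound here\\
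\midrule
Nonnegative & $k^2/4$~\cite{devanur2013} & $2(k-1)$ & $\Omega(k/\log k)$\\
Monotone & $O(\sqrt k\log k)$~\cite{devanur2013,goemans2009} & $O((k\log k)^{1/3})$ & $\Omega((k/\log k)^{1/3})$\\
Symmetric & $k-1$~\cite{devanur2013} & --- & $\Omega((k/\log k)^{1/3})$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Other hidden-variable models}
The upper and lower bounds can be combined. Suppose a gadget may contain arbitrary submodular terms on up to $r$ nodes in place of edges. The distortion must still be $\Omega(k/(r\log k))$ in the worst case (Corollary~\ref{cor:arity}). Theorem~\ref{thm:sym} also applies to gammoids and to deep submodular functions~\cite{bilmes2017} of any depth and width.

\subsection{Our Approach: Minimum-Norm Bases and Rounded Cuts}
\paragraph{Building gadgets}
For each node $v$, we take the minimum-norm base of the splitting function restricted to $e\setminus\{v\}$, and do the same for the complemented function. The entries of these $2k$ vectors are the edge weights of our gadget. Minimum-norm bases can only increase when the ground set shrinks, and this prevents the gadget from overestimating any penalty. A peeling argument shows that it underestimates by a factor of at most $2(k-1)$.

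\paragraph{Lower bounds from rectangle covers}
In a directed graph, the pairs of nodes that can be joined by a path through a given edge form a combinatorial rectangle. A small cut thus gives a small fractional cover of the connected pairs by rectangles. General submodular functions need not behave this way. Our example is the rank of submatrices of the inner product matrix over $\F_2$. The ingredients are familiar from complexity theory, namely Razborov's rank measure~\cite{razborov1990} and fractional covers~\cite{karchmer1995}.

\paragraph{Lower bounds from rounding}
For Theorem~\ref{thm:sym} we prove that gadgets are forced to generalize. If a gadget has small cuts for an expanding family of sets, then it has small cuts for supersets of typical sets of the same size. A variant of the Balcan--Harvey matroids~\cite{balcan2018} violates this property by a polynomial factor.

To prove it, we label each node of the gadget with the list of minimum cuts that contain it, and then build new cuts by applying a Lipschitz map to the labels. This general strategy appears in proofs by contraction for undirected cut inequalities~\cite{bao2015} and in the theory of vertex sparsifiers~\cite{makarychev2010}, and is related to the multimorphisms of~\cite{zivny2009}. In a directed graph the map must also be monotone. The main step is to construct a monotone map whose Lipschitz constant does not grow with the sizes of the sets.

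\subsection{Exact DSFM via Maximum Flow}
Axiotis et al.~\cite{axiotis2021} showed that even a crude gadget can be used to solve DSFM exactly, by repeatedly approximating a residual function. The number of rounds is proportional to the distortion, and with the gadget of~\cite{devanur2013} they need $\tilde O(r^2)$ maximum flow computations when all hyperedges have size at most $r$. Our gadget has the same number of edges up to a constant, and gives the following.

\begin{theorem}\label{thm:dsfm}
Let $f(S)=\sum_{e\in\mathcal E}f_e(S\cap e)$, where each $f_e$ is submodular and integer valued, with $f_e(\emptyset)=0$ and $|f_e|\le F$. Let $r=\max_e|e|\ge2$ and $\mu_2=\sum_e|e|^2$. A minimizer of $f$ can be found in $O(r\log(\mu_2F))$ rounds. Each round makes $2|e|$ calls to a quadratic minimization oracle for each $f_e$, and solves one maximum flow problem with $O(\mu_2)$ edges and integer capacities bounded by a polynomial in $\mu_2$ and $F$.
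\end{theorem}

\section{The Gadget Distortion Problem}\label{sec:prelim}
We allow gadgets to use a source and a sink, so that they can model functions that are nonzero on $\emptyset$ or $e$.

\begin{definition}
A \emph{gadget} on $e$ is a finite directed graph with node set $e\cup\mathcal A\cup\{s,t\}$ and edge weights $c_{xy}\ge0$. A \emph{cut} is a node set $U$ with $s\in U$ and $t\notin U$, and $\dircut(U)$ is the total weight of the edges leaving $U$. The gadget \emph{models} the function
\[
\hat w(S)=\min\{\dircut(U): U\text{ is a cut with }U\cap e=S\}.
\]
It has \emph{distortion} $\alpha$ for $w$ if $w(S)\le\hat w(S)\le\alpha\,w(S)$ for all $S\subseteq e$.
\end{definition}

Combining gadgets with disjoint auxiliary nodes adds the functions they model. We call $w$ a \emph{cut-type} function if it is nonnegative and submodular and $w(\emptyset)=w(e)=0$. Our gadget for a cut-type function does not use $s$ or $t$. Applying it to every hyperedge therefore gives an augmented cut function in the sense of~\cite{benson2020}. Our lower bounds hold even when $s$ and $t$ are used.

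\paragraph{Base polytopes}
For a vector $x$, write $x(S)=\sum_{v\in S}x_v$, $x_v^+=\max\{x_v,0\}$ and $x_v^-=\max\{-x_v,0\}$. If $f$ is submodular on a ground set $D$ and $f(\emptyset)=0$, its \emph{base polytope} is
\[
B(f)=\{x\in\R^D: x(S)\le f(S)\text{ for all }S\subseteq D,\ x(D)=f(D)\}.
\]
We use two classical facts; see~\cite{fujishige2005}.
\begin{enumerate}[label=(F\arabic*),itemsep=0mm]
\item (Edmonds~\cite{edmonds1970}) $\min_Sf(S)=\max_{x\in B(f)}\big(-x^-(D)\big)$. The base polytope of a sum of submodular functions is the Minkowski sum of their base polytopes.
\item (Fujishige~\cite{fujishige1980}) Let $y$ be the point of $B(f)$ with minimum Euclidean norm. For every $\lambda\in\R$, the set $\{u:y_u\le\lambda\}$ is the unique maximal minimizer of $f(S)-\lambda|S|$.
\end{enumerate}
The first fact gives a standard reduction to cut-type functions.

\begin{lemma}\label{lem:normalize}
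Let $f(S)=\sum_if_i(S\cap e_i)$ be a nonnegative function on subsets of $V$, where each $f_i$ is submodular and may take either sign. Then $f(S)=f_0(S)+\sum_iw_i(S\cap e_i)$, where each $w_i$ is a cut-type function on $e_i$, and $f_0$ is modeled exactly by at most $|V|+1$ edges incident to $s$ or $t$.
\end{lemma}
\begin{proof}
By (F1) there are $x_i\in B(f_i-f_i(\emptyset))$ whose sum $x$ satisfies $f(\emptyset)-x^-(V)=\min f$. Each $w_i=f_i-f_i(\emptyset)-x_i$ is cut-type. What remains is
\[
f_0(S)=f(\emptyset)+x(S)=\min f+x^+(S)+x^-(V\setminus S).
\]
This is modeled by an edge $(s,t)$ of weight $\min f\ge0$, edges $(v,t)$ of weight $x_v^+$, and edges $(s,v)$ of weight $x_v^-$.
\end{proof}

\section{Graph Reduction via Minimum-Norm Bases}\label{sec:general}
In this section we prove Theorem~\ref{thm:general}. A maximum over the empty set is taken to be zero.

\subsection{Staircase Gadgets}
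Our reduction is a sum of copies of one simple gadget.

\begin{lemma}\label{lem:stair}
Let $|e|=k$, let $u\in e$, and let $c_v\ge0$ for $v\in e\setminus\{u\}$. Each of the functions
\[
S\mapsto \mathbf 1[u\in S]\cdot\max_{v\notin S}c_v\qquad\text{and}\qquad S\mapsto \mathbf 1[u\notin S]\cdot\max_{v\in S}c_v
\]
is modeled by a gadget with $k-1$ auxiliary nodes and $2(k-1)$ edges.
\end{lemma}
\begin{proof}
Order the other nodes so that $c_{v_1}\ge\dots\ge c_{v_{k-1}}$. Set $p_0=u$ and introduce auxiliary nodes $p_1,\dots,p_{k-1}$. For each $j\ge1$, add edges $(p_{j-1},p_j)$ and $(p_j,v_j)$, both of weight $c_{v_j}$.

If $u\notin S$, putting all auxiliary nodes on the sink side costs nothing. If $S=e$, putting them all on the source side costs nothing. Otherwise, let $j$ be the first index with $v_j\notin S$. Every edge on the path from $u$ to $v_j$ has weight at least $c_{v_j}$, and one of them must be cut. Putting exactly $p_1,\dots,p_{j-1}$ on the source side cuts only the edge $(p_{j-1},p_j)$. So the penalty is $c_{v_j}$, as required. Reversing all edges gives the second function.
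\end{proof}

\subsection{The $2(k-1)$ Upper Bound}
Let $w$ be a cut-type function on $e$. For $D\subseteq e$, let $y^D$ be the minimum-norm base of the restriction of $w$ to subsets of $D$. By (F2) with $\lambda<0$, we have $y^D\ge0$. The next lemma is an instance of the monotonicity of parametric submodular minimizers~\cite{topkis1978}.

\begin{lemma}\label{lem:monobase}
If $u\in P\subseteq D$, then $y^D_u\le y^P_u$.
\end{lemma}
\begin{proof}
Let $\lambda=y^P_u$ and $\varphi(S)=w(S)-\lambda|S|$. By (F2), $Y=\{v\in P:y^P_v\le\lambda\}$ minimizes $\varphi$ over subsets of $P$, and $X=\{v\in D:y^D_v\le\lambda\}$ is the maximal minimizer over subsets of $D$. Since $X\cap Y\subseteq P$,
\[
\varphi(X\cup Y)\le\varphi(X)+\varphi(Y)-\varphi(X\cap Y)\le\varphi(X).
\]
By maximality $Y\subseteq X$, so $u\in X$.
\end{proof}

For $v\in e$, let $x^v=y^{e\setminus\{v\}}$. The function $\bar w(S)=w(e\setminus S)$ is also cut-type. For $u\in e$, let $z^u$ be the minimum-norm base of the restriction of $\bar w$ to $e\setminus\{u\}$. Define
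\begin{equation}\label{eq:g}
g_1(S)=\sum_{u\in S}\max_{v\notin S}x^v_u,\qquad g_2(S)=\sum_{v\notin S}\max_{u\in S}z^u_v .
\end{equation}

\begin{lemma}\label{lem:under}
For all $S\subseteq e$, we have $g_1(S)\le w(S)$ and $g_2(S)\le w(S)$.
\end{lemma}
\begin{proof}
If $u\in S$ and $v\notin S$, then $S\subseteq e\setminus\{v\}$, so $x^v_u\le y^S_u$ by Lemma~\ref{lem:monobase}. Hence $g_1(S)\le y^S(S)=w(S)$. The same argument applied to $\bar w$ and $e\setminus S$ gives $g_2(S)\le\bar w(e\setminus S)=w(S)$.
\end{proof}

\begin{lemma}\label{lem:over}
For all $S\subseteq e$, we have $w(S)\le(k-1)\big(g_1(S)+g_2(S)\big)$.
\end{lemma}
\begin{proof}
For disjoint $P,Q\subseteq e$, let $w(P,Q)=\min\{w(X):P\subseteq X\subseteq e\setminus Q\}$. This is zero if $P$ or $Q$ is empty. Since $w$ is nonnegative and submodular, both $w(X\cup X')$ and $w(X\cap X')$ are at most $w(X)+w(X')$. Thus $w(P,Q)$ is subadditive in each argument.

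Let $v\notin P$ and $\lambda=\max_{u\in P}x^v_u$. The set $X=\{u\neq v:x^v_u\le\lambda\}$ contains $P$ and avoids $v$. By (F2), comparing it with $\emptyset$ gives $w(X)\le\lambda|X|$. This proves the first inequality below, and the same argument for $\bar w$ proves the second:
\begin{equation}\label{eq:single}
w(P,\{v\})\le(k-1)\max_{u\in P}x^v_u,\qquad w(\{u\},Q)\le(k-1)\max_{v\in Q}z^u_v .
\end{equation}

Now fix $S$. Put $a_u=\max_{v\notin S}x^v_u$ for $u\in S$, and $b_v=\max_{u\in S}z^u_v$ for $v\notin S$. We claim that
\[
w(P,Q)\le(k-1)\big(a(P)+b(Q)\big)\qquad\text{for all }P\subseteq S,\ Q\subseteq e\setminus S .
\]
We use induction on $|P|+|Q|$, and may assume that both sets are nonempty. Consider the largest of the numbers $a_u$ for $u\in P$ and $b_v$ for $v\in Q$. If it is $a_u$, then by~\eqref{eq:single},
\[
w(\{u\},Q)\le(k-1)\max_{v\in Q}b_v\le(k-1)a_u .
\]
Subadditivity gives $w(P,Q)\le w(P\setminus\{u\},Q)+(k-1)a_u$, and induction finishes this case. If the largest number is $b_v$, we remove $v$ from $Q$ in the same way, using $w(P,\{v\})\le(k-1)b_v$. Taking $P=S$ and $Q=e\setminus S$ in the claim proves the lemma.
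\end{proof}

\paragraph{Proof of Theorem~\ref{thm:general}(a).}
By Lemma~\ref{lem:normalize} it is enough to treat a cut-type function $w$. Lemmas~\ref{lem:under} and~\ref{lem:over} show that $\hat w=(k-1)(g_1+g_2)$ satisfies $w\le\hat w\le2(k-1)w$. Each of $g_1$ and $g_2$ is a sum of $k$ functions of the form in Lemma~\ref{lem:stair}. So $\hat w$ is modeled by a gadget with $2k(k-1)$ auxiliary nodes and $4k(k-1)$ edges. \hfill$\square$

\subsection{Near Tightness on a Cut-Rank Function}
Let $L$ and $R$ be disjoint copies of $\F_2^d\setminus\{0\}$, and let $M$ be the $L\times R$ matrix over $\F_2$ with entries $M_{uv}=\langle u,v\rangle$. On a hyperedge $e\supseteq L\cup R$, define
\begin{equation}\label{eq:rank}
w(S)=\rank M[S\cap L,\;R\setminus S].
\end{equation}
To see that $w$ is submodular, associate with $u\in L$ its row of $M$, and with $v\in R$ the $v$th unit vector. Then $w(S)$ is the dimension of the span of the vectors associated with $S$, minus $|S\cap R|$. Clearly $w(\emptyset)=w(e)=0$, and $w(L)=d$.

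We need the standard bound on monochromatic rectangles of $M$.

\begin{lemma}\label{lem:rect}
If $T\subseteq L$ and $H\subseteq R$ satisfy $M_{uv}=1$ for all $(u,v)\in T\times H$, then $|T||H|\le2^{d-1}$.
\end{lemma}
\begin{proof}
Assume both sets are nonempty and fix $u_0\in T$. The spaces $X=\operatorname{span}\{u-u_0:u\in T\}$ and $Y=\operatorname{span}H$ are orthogonal, so $|X||Y|\le2^d$. We have $|T|\le|X|$. Also $|H|\le|Y|/2$, because $H$ lies in the half of $Y$ on which $\langle u_0,\cdot\rangle=1$.
\end{proof}

\begin{theorem}\label{thm:rank}
Every gadget for the function~\eqref{eq:rank} has distortion at least $(2^d-1)/d$.
\end{theorem}
\begin{proof}
Take a gadget with distortion $\alpha$, and delete its edges of weight zero. For $u\in L$ and $v\in R$, let $\lambda_{uv}$ be the value of a maximum flow from $\{s,u\}$ to $\{v,t\}$. By the max-flow min-cut theorem,
\[
\lambda_{uv}=\min\{\hat w(S):u\in S,\ v\notin S\}.
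\]
Every such $S$ has $w(S)\ge M_{uv}$, with equality for $S=\{u\}\cup(R\setminus\{v\})$. Therefore $\lambda_{uv}\ge1$ if $M_{uv}=1$, and $\lambda_{uv}=0$ if $M_{uv}=0$.

Let $U$ be an optimal cut for $S=L$, so that $\dircut(U)\le\alpha d$. For each edge $a=(x,y)$ leaving $U$, define
\[
T_a=\{u\in L: x\text{ is reachable from }\{s,u\}\},\qquad H_a=\{v\in R: y\text{ can reach }\{v,t\}\}.
\]
If $(u,v)\in T_a\times H_a$, there is a walk from $\{s,u\}$ to $\{v,t\}$. Hence $\lambda_{uv}>0$, and so $M_{uv}=1$. By Lemma~\ref{lem:rect}, $|T_a||H_a|\le2^{d-1}$.

Conversely, suppose $M_{uv}=1$, and decompose a flow of value one from $\{s,u\}$ to $\{v,t\}$ into paths. Each path starts inside $U$ and ends outside it. It therefore uses an edge $a$ leaving $U$, and this edge satisfies $(u,v)\in T_a\times H_a$. So the edges $a$ leaving $U$ with $(u,v)\in T_a\times H_a$ have total weight at least one. Summing over the $(2^d-1)2^{d-1}$ pairs with $M_{uv}=1$ gives
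\[
(2^d-1)2^{d-1}\le\sum_{a\text{ leaving }U}c_a|T_a||H_a|\le2^{d-1}\alpha d .\qedhere
\]
\end{proof}

Already for $d=2$ this gives a six-node function that forces distortion $3/2$.

\paragraph{Proof of Theorem~\ref{thm:general}(b).}
Take the largest $d$ with $2(2^d-1)\le k$. Then $d\le\log k$ and $2^d-1>(k-2)/4$, and Theorem~\ref{thm:rank} applies. \hfill$\square$

\section{Lower Bounds for Symmetric and Monotone Functions}\label{sec:sym}
We now prove an inequality that every gadget satisfies, and then construct submodular functions that violate it by a large factor.

Fix a finite set $V$ and subsets $A_1,\dots,A_m\subseteq V$. For $R\subseteq V$, let $I(R)=\{i\in[m]:A_i\cap R\ne\emptyset\}$.

\begin{definition}
Let $d>0$, and let $h$ be a positive integer with $2h\le|V|$. The family $A_1,\dots,A_m$ is \emph{$(d,h)$-expanding} if $|I(R)|\ge\frac34d|R|$ for all $R\subseteq V$ with $|R|\le2h$.
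\end{definition}

One should think of $d$ as the number of sets containing a typical node.

\subsection{A Monotone and Stable Decoding Rule}
Assume the family is $(d,h)$-expanding. A \emph{pattern} is a set $X\subseteq[m]$, and we call it \emph{small} if $|X|\le dh/4$. We want to decode a small pattern into a set of nodes, so that the pattern $I(\{v\})$ reveals $v$.

A natural rule would select every $v$ for which $X$ contains a large fraction of $I(\{v\})$. But adding one index $i$ to $X$ then makes progress toward every node of $A_i$ at once, which loses a factor $|A_i|$. We avoid this by selecting the nodes jointly. For a small pattern $X$ and $\beta\in[d/4,d/2]$, define
\[
\Phi_{X,\beta}(R)=\beta|R|-|I(R)\setminus X|,\qquad\Psi(X,\beta)=\max_{|R|\le2h}\Phi_{X,\beta}(R).
\]

\begin{lemma}\label{lem:decode}
The maximum defining $\Psi(X,\beta)$ has a unique maximal maximizer $R_\beta(X)$. For small patterns $Z\subseteq X$, the following hold.
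\begin{enumerate}[label=(\roman*),itemsep=0mm]
\item $R_\beta(\emptyset)=\emptyset$, and $v\in R_\beta(X)$ whenever $I(\{v\})\subseteq X$.
\item $R_\beta(Z)\subseteq R_\beta(X)$.
\item If $\beta$ is uniform in $[d/4,d/2]$, then $\E\,|R_\beta(X)\setminus R_\beta(Z)|\le\frac4d|X\setminus Z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|R|\le2h$, expansion gives $\Phi_{X,\beta}(R)\le|X|-d|R|/4$. Since $\Phi_{X,\beta}(\emptyset)=0$, every maximizer satisfies
\begin{equation}\label{eq:half}
|R|\le4|X|/d\le h .
\end{equation}
So the constraint $|R|\le2h$ leaves room to take the union of two maximizers. Let $R$ be a maximizer for $X$, and $R'$ a maximizer for $Z$. Then
\begin{align*}
\Phi_{X,\beta}(R\cup R')-\Phi_{X,\beta}(R)&=\beta|R'\setminus R|-\big|I(R')\setminus(I(R)\cup X)\big|\\
&\ge\beta|R'\setminus R|-\big|I(R')\setminus(I(R\cap R')\cup Z)\big|\\
&=\Phi_{Z,\beta}(R')-\Phi_{Z,\beta}(R\cap R')\;\ge\;0 .
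\end{align*}
Hence $R\cup R'$ is a maximizer for $X$. Taking $Z=X$ shows that the maximal maximizer is unique, and the general case gives (ii).

The first claim in (i) follows from~\eqref{eq:half}. If $I(\{v\})\subseteq X$ and $v\notin R_\beta(X)$, then adding $v$ increases $\Phi_{X,\beta}$ by $\beta$ and gives a set of size at most $h+1\le2h$. This is a contradiction.

For (iii), note that $\Psi(X,\cdot)$ is a maximum of finitely many affine functions. Its derivative is $|R_\beta(X)|$ at all but finitely many $\beta$, so
\[
\E\,|R_\beta(X)|=\frac4d\big(\Psi(X,d/2)-\Psi(X,d/4)\big),
\]
and likewise for $Z$. For every $\beta$ we have $0\le\Psi(X,\beta)-\Psi(Z,\beta)\le|X\setminus Z|$, since the same bounds hold for $\Phi_{X,\beta}(R)-\Phi_{Z,\beta}(R)$ at each $R$. Subtracting the two expectations and using (ii) proves (iii).
\end{proof}

\subsection{Rounding the Minimum Cuts of a Gadget}
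\begin{theorem}\label{thm:round}
Let $A_1,\dots,A_m\subseteq V$ be $(d,h)$-expanding, and let $B_1,\dots,B_q\subseteq V$ be pairwise disjoint. If $\hat w$ is modeled by a gadget on a hyperedge $e\supseteq V$, then there are sets $S_j$ with $B_j\subseteq S_j\subseteq V$ such that
\[
\sum_{j=1}^q\hat w(S_j)\le\frac4d\Big(1+\frac qh\Big)\sum_{i=1}^m\hat w(A_i).
\]
\end{theorem}
\begin{proof}
For each $i$, fix an optimal cut $U_i$ with $U_i\cap e=A_i$. Give each node $x$ of the gadget the pattern $X(x)=\{i:x\in U_i\}$. Then
\begin{equation}\label{eq:patterns}
\sum_i\hat w(A_i)=\sum_{(x,y)}c_{xy}\,|X(x)\setminus X(y)| .
\end{equation}
We have $X(v)=I(\{v\})$ for $v\in V$. The sink and the nodes of $e\setminus V$ have the empty pattern. The source has pattern $[m]$, which is not small, because expansion gives $m\ge\frac32dh$.

Choose $\beta\in[d/4,d/2]$ and $\tau\in[0,dh/4]$ uniformly and independently. Say that $j$ \emph{accepts} a pattern $X$ if
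\[
|X|>\tau,\qquad\text{or}\qquad X\text{ is small and }R_\beta(X)\cap B_j\ne\emptyset .
\]
Every pattern that is not small is accepted. Together with Lemma~\ref{lem:decode}(ii), this shows that a superset of an accepted pattern is accepted. Let $W_j$ be the set of nodes whose pattern $j$ accepts. By Lemma~\ref{lem:decode}(i), $W_j$ is a cut, and $S_j=W_j\cap e$ satisfies $B_j\subseteq S_j\subseteq V$.

Fix an edge $(x,y)$, and put $X=X(x)$ and $Z=X(x)\cap X(y)$. If the edge leaves $W_j$, then $j$ accepts $X$ and rejects $X(y)$, so it also rejects $Z$. There are two ways this can happen.
\begin{itemize}[itemsep=0mm]
\item $|Z|\le\tau<|X|$. This event has probability at most $4|X\setminus Z|/(dh)$, and affects at most $q$ indices $j$.
\item $|X|\le\tau$, so that $X$ is small, and $B_j$ meets $R_\beta(X)\setminus R_\beta(Z)$. The sets $B_j$ are disjoint, so this happens for at most $|R_\beta(X)\setminus R_\beta(Z)|$ indices $j$.
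\end{itemize}
By Lemma~\ref{lem:decode}(iii), the expected number of cuts $W_j$ that the edge leaves is at most
\[
\frac4d\Big(\frac qh+1\Big)|X\setminus Z|=\frac4d\Big(\frac qh+1\Big)|X(x)\setminus X(y)| .
\]
Multiply by $c_{xy}$, sum over the edges, and apply~\eqref{eq:patterns}. This bounds $\E\sum_j\dircut(W_j)$ by the right side of the theorem. Since $\hat w(S_j)\le\dircut(W_j)$, some choice of $\beta$ and $\tau$ gives the result.
\end{proof}

The theorem only involves subsets of $V$, so it applies to monotone and symmetric functions at the same time. Let $f$ be a monotone submodular function on $V$ with $f(\emptyset)=0$. For $e\supsetneq V$ and a fixed node $\rho\in e\setminus V$, define
\begin{equation}\label{eq:symmetrize}
f^{\rm sym}(S)=\begin{cases}f(S\cap V)&\text{if }\rho\notin S,\\ f(V\setminus S)&\text{if }\rho\in S.\end{cases}
\end{equation}
This function is symmetric and agrees with $f$ on subsets of $V$. It is also submodular. If both or neither of $S$ and $S'$ contain $\rho$, the inequality is inherited from $f$. If $\rho\in S'\setminus S$, monotonicity gives $f^{\rm sym}(S\cap S')\le f^{\rm sym}(S)$ and $f^{\rm sym}(S\cup S')\le f^{\rm sym}(S')$.

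\begin{corollary}\label{cor:gap}
In the setting of Theorem~\ref{thm:round}, let $w$ be a function on $2^e$ that agrees with a monotone function $f$ on subsets of $V$. If $w$ has a gadget with distortion $\alpha$, then
\[
\sum_{j=1}^qf(B_j)\le\alpha\cdot\frac4d\Big(1+\frac qh\Big)\sum_{i=1}^mf(A_i).
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:round}, using $f(B_j)\le f(S_j)\le\hat w(S_j)$ and $\hat w(A_i)\le\alpha f(A_i)$.
\end{proof}

\subsection{An Explicit $\Omega(k^{1/4})$ Bound}
Let $\ell\ge2$ be a power of two, $q=\ell^2$, and $V=\F_q^2$. Let $f$ be the rank function of the matroid in which the point $(x,y)$ is represented by the vector $(x^iy^j)_{0\le i,j<\ell}$.

\begin{proposition}\label{prop:explicit}
Every gadget for $f$ or $f^{\rm sym}$ has distortion at least $|V|^{1/4}/40$.
\end{proposition}
\begin{proof}
Let the sets $A_i$ be the $m=q(q+1)$ lines of the plane. Each point lies on $d=q+1$ lines and two points share one line, so $|I(R)|\ge d|R|-\binom{|R|}2$. The family is therefore $(d,q/4)$-expanding. On a line, each monomial $x^iy^j$ becomes a univariate polynomial of degree at most $2\ell-2$, so $f(A_i)\le2\ell$.

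Partition $\F_q$ into $\ell$ blocks of size $\ell$. The products of two blocks are $q$ disjoint grids $B_j$, and polynomial interpolation gives $f(B_j)=\ell^2$. Corollary~\ref{cor:gap} now reads
\[
q\ell^2\le\alpha\cdot\frac{20}{q+1}\cdot q(q+1)\cdot2\ell .
\]
Thus $\alpha\ge\ell/40=|V|^{1/4}/40$.
\end{proof}

\subsection{The $\Omega((k/\log k)^{1/3})$ Bound}
To reach the exponent $1/3$, we use a random family and a matroid in the style of Balcan and Harvey~\cite{balcan2018}. We need the family to expand from both sides, so we give a full proof. For large $k$, set
\[
b=\lceil4\log k\rceil,\qquad\ell=\Big\lfloor\Big(\frac{k-1}{16b}\Big)^{1/3}\Big\rfloor,\qquad a=b\ell,\qquad q=16\ell^2,\qquad m=kq .
\]
Let $V=[a]\times[q]$, so that $|V|=16b\ell^3\le k-1$ and $m\le k^2$. Let $B_j=[a]\times\{j\}$ be the $j$th column. For $J\subseteq[m]$, write $A(J)=\bigcup_{i\in J}A_i$.

\begin{lemma}\label{lem:family}
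For all sufficiently large $k$, there are sets $A_1,\dots,A_m\subseteq V$ of size $a$ such that:
\begin{enumerate}[label=(E\arabic*),itemsep=0mm]
\item $|A(J)|\ge(a-b)|J|$ whenever $|J|\le2\ell$;
\item $|A_i\cap B_j|\le b$ for all $i$ and $j$;
\item the family is $(k,q/8)$-expanding.
\end{enumerate}
\end{lemma}
\begin{proof}
Form each $A_i$ by choosing one node from each of the $a$ rows, uniformly and independently. We use the bound $\binom{\ell N}{N}\le(3\ell)^N$.

For (E1), fix $J$ with $|J|=p\le2\ell$, and reveal its $ap$ choices one at a time. Given the past, each choice repeats an earlier node with probability at most $2\ell/q=1/(8\ell)$. The number of repeats is $ap-|A(J)|$. The probability of at least $bp$ repeats is at most
\[
\binom{ap}{bp}(8\ell)^{-bp}\le2^{-bp}\le k^{-4p}.
\]
There are at most $k^{2p}$ such sets $J$, so (E1) fails with probability $o(1)$.

For (E2), the probability that $|A_i\cap B_j|\ge b$ is at most $\binom abq^{-b}\le2^{-b}\le k^{-4}$, and there are at most $k^3$ pairs $(i,j)$.

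For (E3), fix $R$ with $|R|=p\le q/4$. Each $A_i$ meets $R$ independently, with probability at least $1-\exp(-p/q)\ge\frac78p/q$. Hence $\E|I(R)|\ge\frac78kp$. By the Chernoff bound, $|I(R)|<\frac34kp$ with probability at most $\exp(-kp/112)$. There are at most $k^p$ such sets $R$, so (E3) also fails with probability $o(1)$.
\end{proof}

Fix such a family, and define
\begin{equation}\label{eq:matroid}
H(S,J)=|S\cup A(J)|-(a-2b)|J|,\qquad f(S)=\min\Big\{a,\ \min_{|J|\le\ell}H(S,J)\Big\}.
\end{equation}

\begin{lemma}\label{lem:matroid}
The function $f$ is a matroid rank function on $V$, with $f(A_i)\le2b$ for all $i$ and $f(B_j)=a$ for all $j$.
\end{lemma}
\begin{proof}
By (E1),
\begin{equation}\label{eq:barrier}
H(S,J)\ge|S\setminus A(J)|+b|J|\qquad\text{whenever }|J|\le2\ell .
\end{equation}
This shows that $f(\emptyset)=0$. It also shows that $H(S,J)\ge a$ when $\ell<|J|\le2\ell$. Consequently $f(S)\le H(S,J)$ for \emph{every} $J$ with $|J|\le2\ell$. From the definition, $f$ is integer valued and monotone, and adding a node increases it by at most one.

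It remains to check submodularity for a pair $S,S'$. If $f(S)=a$, then $f(S\cup S')\le f(S)$ and $f(S\cap S')\le f(S')$, and we are done. The same holds if $f(S')=a$. Otherwise $f(S)=H(S,J)$ and $f(S')=H(S',J')$ with $|J|,|J'|\le\ell$. The function $|S\cup A(J)|$ is a coverage function of the pair $(S,J)$, so $H$ is jointly submodular. Since $|J\cup J'|\le2\ell$,
\[
f(S)+f(S')\ge H(S\cup S',J\cup J')+H(S\cap S',J\cap J')\ge f(S\cup S')+f(S\cap S').
\]
Thus $f$ is a matroid rank function.

We have $f(A_i)\le H(A_i,\{i\})=2b$. By (E2), $|B_j\setminus A(J)|\ge a-b|J|$, so~\eqref{eq:barrier} gives $H(B_j,J)\ge a$ for all $|J|\le\ell$. Hence $f(B_j)=a$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:sym}.}
Let $e\supsetneq V$ have $k$ nodes. The matroid rank function $S\mapsto f(S\cap V)$ and the symmetric function $f^{\rm sym}$ of~\eqref{eq:symmetrize} both agree with $f$ on subsets of $V$. Suppose that either one has a gadget with distortion $\alpha$. Corollary~\ref{cor:gap}, with $d=k$ and $h=q/8$, gives
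\[
q\cdot b\ell\le\alpha\cdot\frac{36}k\cdot kq\cdot2b .
\]
Therefore $\alpha\ge\ell/72=\Omega((k/\log k)^{1/3})$. \hfill$\square$

\subsection{Consequences for Other Models}\label{sec:models}
Since our lower bounds place no limit on the gadget, they extend to any model that gadgets can simulate.

\begin{corollary}\label{cor:arity}
Let $r\ge2$, and let $f$ be a sum of submodular functions, each depending on at most $r$ nodes of $e\cup\mathcal A$. Suppose that $w(S)\le\min_{T\subseteq\mathcal A}f(S\cup T)\le\alpha\,w(S)$ for all $S\subseteq e$. Then $w$ has a gadget with distortion $2(r-1)\alpha$. In particular, $\alpha=\Omega(k/(r\log k))$ for the function in Theorem~\ref{thm:general}(b), and $\alpha=\Omega((k/\log k)^{1/3}/r)$ for the functions in Theorem~\ref{thm:sym}.
\end{corollary}
\begin{proof}
Since $f\ge0$, we can apply Lemma~\ref{lem:normalize} and then Theorem~\ref{thm:general}(a) to each term. This gives a gadget on $e\cup\mathcal A$ with distortion $2(r-1)$ for $f$. Now regard the nodes of $\mathcal A$ as auxiliary.
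\end{proof}

\paragraph{Gammoids and deep submodular functions}
The rank function of a gammoid counts node-disjoint paths from $S$ to a fixed target set. By Menger's theorem it is modeled by a gadget, and so is any nonnegative combination of such functions.

Deep submodular functions~\cite{bilmes2017} are built from nonnegative modular functions by repeatedly taking nonnegative combinations and applying nondecreasing concave functions that vanish at zero. These are modeled by gadgets in which no edge enters $e$ and $s$ is unused. Indeed, if such a gadget models $g$, we can model $\min\{c,g\}$ by making its sink auxiliary and joining it to a new sink by an edge of weight $c$. On finitely many values, any concave function of the allowed kind is a nonnegative combination of the maps $x\mapsto\min\{c,x\}$, as in~\cite{benson2020}. A final modular term of arbitrary sign is covered by Corollary~\ref{cor:arity} with $r=2$.

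Bilmes and Bai~\cite{bilmes2017} showed that deep submodular functions cannot represent all submodular functions exactly. Theorem~\ref{thm:sym} shows that they cannot approximate all matroid rank functions within a factor $o((k/\log k)^{1/3})$.

\section{Exact DSFM with $\tilde O(r)$ Maximum Flows}\label{sec:dsfm}
We now insert our gadget into the iterative scheme of Axiotis et al.~\cite{axiotis2021}. The scheme is theirs; we give a direct analysis of its non-parametric form. We assume that every node lies in some hyperedge. A \emph{quadratic minimization oracle} for $f_e$ takes a vector $z$ and returns the point $y\in B(f_e)$ minimizing $\|y+z\|$. Equivalently, it finds the minimum-norm base $y+z$ of $f_e+z$.

\subsection{Proof of Theorem~\ref{thm:dsfm}}
Let $\alpha=2(r-1)$ and $\eta=1/(16\alpha\mu_2)$. The algorithm maintains bases $x_e\in B(f_e)$ whose entries are multiples of $\eta$, starting from integral greedy bases. Let $x=\sum_ex_e$, $D=x^-(V)$, and $f^*=\min f$. By (F1), the gap $\Delta=f^*+D$ is nonnegative. Initially $\Delta\le D\le2F\mu_2$.

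\paragraph{Building the graph}
Each residual function $w_e=f_e-x_e$ is cut-type. Build the gadget for $(g_1+g_2)/2$ from~\eqref{eq:g}, and round its weights down to multiples of $\eta$. Let $g_e$ be the function modeled by the rounded gadget, and let $g(S)=\sum_eg_e(S\cap e)$. There are at most $4\mu_2$ edges in total, so Lemmas~\ref{lem:under} and~\ref{lem:over} give
\begin{equation}\label{eq:residual}
g_e\le w_e\qquad\text{and}\qquad g(S)\ge\frac{f(S)-x(S)}{\alpha}-\frac1{4\alpha}.
\end{equation}

The weights can be computed with $2|e|$ oracle calls. We have $0\le w_e\le3F$, so the entries of the vector $x^v$ in~\eqref{eq:g} are at most $3F$. Let $K=3F|e|+1$. For $\lambda\le3F$, no set containing $v$ minimizes $w_e(S)+K\cdot\mathbf 1[v\in S]-\lambda|S|$. By (F2), the minimum-norm base of $w_e+K\mathbf 1_v$ therefore agrees with $x^v$ on $e\setminus\{v\}$. Since $B(\bar w_e)=-B(w_e)$, we obtain $z^u$ in the same way by negating the minimum-norm base of $w_e-K\mathbf 1_u$.

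Finally, add edges $(s,v)$ of weight $x_v^-$ and edges $(v,t)$ of weight $x_v^+$. After scaling by $1/\eta$, all weights are integers bounded by a polynomial in $\mu_2$ and $F$. Compute a maximum flow, of value $\phi$, whose entries are multiples of $\eta$. Let $S$ be the set of nodes of $V$ on the source side of a minimum cut.

\paragraph{Stopping}
We have $\phi=g(S)+x(S)+D$ and $x(S)+D\ge0$. Together with~\eqref{eq:residual}, this gives
\begin{equation}\label{eq:progress}
f(S)+D\le\alpha\phi+\tfrac14 .
\end{equation}
If $\alpha\phi\le1/2$, then $f(S)-f^*\le f(S)+D\le3/4$. Since $f$ is integer valued, $S$ is a minimizer, and we return it.

\paragraph{Updating}
Otherwise, let $\delta_e(v)$ be the net flow from $v$ into the gadget of $e$. Flow is conserved at auxiliary nodes, so $\delta_e(e)=0$ and $\delta_e(P)\le g_e(P)\le w_e(P)$ for all $P\subseteq e$. Hence $x_e+\delta_e\in B(f_e)$, and we take this as the new $x_e$.

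The entry $x_v$ changes by the flow on $(s,v)$ minus the flow on $(v,t)$. It therefore moves toward zero without crossing it. So $D$ and $\Delta$ both decrease by exactly $\phi$. By~\eqref{eq:progress}, before the update $\Delta\le\alpha\phi+1/4\le\frac32\alpha\phi$. Each update thus multiplies $\Delta$ by at most $1-2/(3\alpha)$. An update also requires $\Delta\ge\phi>1/(2\alpha)$, so there are $O(r\log(\mu_2F))$ rounds. \hfill$\square$

\subsection{Runtime Comparison}
Let $\mathcal O_e$ be the time needed to minimize $f_e$ plus a modular function, and let $T_{mf}(N,M)$ be the time for a maximum flow with $N$ nodes and $M$ edges. For polynomially bounded functions, the algorithm of~\cite{axiotis2021} runs in time
\[
\tilde O\Big(r^2\Big(\sum_e|e|^2\mathcal O_e+T_{mf}(|V|,|V|+\mu_2)\Big)\Big).
\]
A minimum-norm base can be found with $O(|e|)$ such minimizations~\cite{fujishige1980,fujishige2005}, so Theorem~\ref{thm:dsfm} gives
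\[
\tilde O\Big(r\Big(\sum_e|e|^2\mathcal O_e+T_{mf}(O(\mu_2),O(\mu_2))\Big)\Big).
\]
Our graphs have more nodes, but this does not affect almost-linear time flow algorithms~\cite{chen2022}. With those, both terms improve by a factor of $r$, up to subpolynomial factors. The algorithm of~\cite{axiotis2021} also solves a parametric version of the problem, which we have not considered. By Theorem~\ref{thm:general}(b), no change of gadget can improve the worst-case distortion in this analysis by more than a factor $O(\log r)$.

\section{Conclusion and Discussion}
We have determined, up to logarithmic factors, how well graph cuts can approximate submodular functions. The optimal distortion is about $k$ in general and about $k^{1/3}$ for monotone functions, and it is polynomial for symmetric functions as well. The near-exact reductions available for cardinality-based penalties are thus a special feature of that class. No amount of auxiliary structure extends them to all submodular splitting functions.

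Our bounds leave several gaps. For general functions we do not know whether the optimal distortion is $\Theta(k)$, $\Theta(k/\log k)$, or something in between. For symmetric functions we have only proved a lower bound, and it would be natural to match it. Our best explicit symmetric example has exponent $1/4$ rather than $1/3$.

Finally, the gadget of Section~\ref{sec:general} is designed for the worst case, and many functions admit far smaller distortion. An efficient algorithm that finds a nearly optimal gadget for a \emph{given} splitting function would be useful both for graph reduction and for the method of Section~\ref{sec:dsfm}.

\appendix
\section{Near Tightness for Monotone Functions}\label{app:mono}
We show that the exponent in Theorem~\ref{thm:sym} cannot be improved for monotone functions. The proof starts from an ellipsoidal bound of the kind used by Goemans et al.~\cite{goemans2009}, and adds a second term obtained by contracting a set of small value.

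\begin{proposition}
Every nonnegative monotone submodular function $f$ on $k\ge2$ nodes has a gadget with distortion $O((k\log k)^{1/3})$.
\end{proposition}
\begin{proof}
We may assume $f(\emptyset)=0$, since an edge $(s,t)$ models a constant. We may also delete every node with $f(\{v\})=0$, as such nodes do not affect $f$. Write $f(v)$ for $f(\{v\})$, and $f(A\mid R)=f(A\cup R)-f(R)$.

\emph{The first term.} Consider weights $\nu(A)\ge0$ on the nonempty sets with $\sum_A\nu(A)f(A)^2=1$, and let $p_v=\sum_{A\ni v}\nu(A)$. Choose $\nu$ to maximize $\sum_v\log p_v$. Moving $\nu$ toward the weighting supported on a single set $S$ cannot increase the objective. Differentiating gives
\begin{equation}\label{eq:sigma}
\sigma(S):=\sum_{v\in S}\frac1{p_v}\le k\,f(S)^2 .
\end{equation}

\emph{The second term.} For $\kappa>0$, let $R_\kappa$ minimize $\kappa f(R)+\sum_A\nu(A)f(A)f(A\mid R)$. Comparing with $R=\emptyset$ shows that $f(R_\kappa)\le1/\kappa$. Define
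\[
h_\kappa(S)=\sum_A\nu(A)f(A)\max_{v\in S\cap A}f(v\mid R_\kappa).
\]
Clearly $h_\kappa\le1$. By submodularity,
\[
f(A\mid R_\kappa)-f(A\mid R_\kappa\cup S)\ge f(S\cap A\mid R_\kappa)\ge\max_{v\in S\cap A}f(v\mid R_\kappa).
\]
Comparing $R_\kappa$ with $R_\kappa\cup S$ therefore gives
\begin{equation}\label{eq:hk}
h_\kappa(S)\le\kappa f(S\mid R_\kappa)\le\kappa f(S).
\end{equation}
By~\eqref{eq:sigma}, $h_\kappa(\{v\})\ge p_vf(v)f(v\mid R_\kappa)\ge f(v\mid R_\kappa)/(kf(v))$. With~\eqref{eq:hk}, this forces $f(v\mid R_\kappa)=0$ when $\kappa<1/(kf(v))$. Hence $h_\kappa(S)=0$ when $\kappa<1/(kf(S))$.

Let $\Gamma=\sum_\kappa h_\kappa/\kappa$, where $\kappa$ ranges over the finitely many integer powers of two that lie in $[2/f(S),4/f(S))$ for some nonempty $S$. Fix a nonempty $S$. At most $\log k+1$ terms have $1/(kf(S))\le\kappa\le1/f(S)$, and each is at most $f(S)$. The terms with larger $\kappa$ sum to at most $2f(S)$. So $\Gamma\le\Lambda f$ with $\Lambda=\log k+3$, and
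\[
g=\sqrt{\sigma/k}+\Gamma/\Lambda\qquad\text{satisfies}\qquad g\le2f .
\]
The first term of $g$ is a concave function of a modular function, so it is modeled by a gadget (Section~\ref{sec:models}). The second is a nonnegative combination of functions $\max_{v\in S}c_v$. These are modeled by the second gadget in Lemma~\ref{lem:stair}, with $t$ in place of $u$.

\emph{The lower bound on $g$.} Fix a nonempty $S$, and take the power of two $\kappa\in[2/f(S),4/f(S))$. Then $f(S\mid R_\kappa)\ge f(S)-1/\kappa\ge f(S)/2$. Let $y\ge0$ be a base of $f(\cdot\mid R_\kappa)$ restricted to $S$. Since $y(S\cap A)\le f(A)$ and $y_v\le f(v\mid R_\kappa)$,
\[
\sum_{v\in S}p_vy_v^2=\sum_A\nu(A)\sum_{v\in S\cap A}y_v^2\le h_\kappa(S).
\]
By the Cauchy--Schwarz inequality,
\[
f(S)^2/4\le y(S)^2\le\sigma(S)h_\kappa(S)\le4\sigma(S)\Gamma(S)/f(S).
\]
Thus $f(S)^3\le16\sigma(S)\Gamma(S)\le16k\Lambda\,g(S)^3$. Scaling $g$ by $(16k\Lambda)^{1/3}$ gives a gadget with distortion $2(16k\Lambda)^{1/3}$.
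\end{proof}

\end{document}
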